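\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\vs}{\vspace{3mm}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sub}{\subseteq}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{A Sublinear Deck Bound for Words with Few Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a binary word with $r$ runs, however long, is determined by its subsequences of length $O(r^{6/7}\log r)$.
\end{abstract}

\maketitle

\section{Introduction}

For binary words $x$ and $w$, let $\binom{x}{w}$ count the occurrences of $w$ as a subsequence of $x$. For instance, $\binom{0110}{01}=2$. The \textit{$k$-deck} of $x$ is the list of the numbers $\binom{x}{w}$ with $|w|\le k$. When $k\le|x|$, it carries the same information as the multiset of subsequences of length $k$. Kalashnik \cite{kalashnik} asked how large $k$ must be for the $k$-deck to determine $x$.

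\vs

This is a limiting form of trace reconstruction. If a trace $U$ keeps each bit of $x$ independently with probability $p$, then $\mathbb{E}\binom{U}{w}=p^{|w|}\binom{x}{w}$. Chase \cite{chase} used a weighted form of this identity to reconstruct $n$-bit strings from $\exp(\wt{O}(n^{1/5}))$ traces when $p$ is constant. For such $p$, quasipolynomially many traces are now known to suffice \cite{bvw}, and polynomially many are known not to \cite{openai}. Much less is known about decks, which govern the case of very small $p$.

\vs

For words of length $n$, Manvel et al. \cite{manvel} showed that $k$ about $n/2$ suffices. This was lowered to $O(\sqrt{n\log n})$ by Scott \cite{scott} and to $O(\sqrt n)$ by Krasikov and Roditty \cite{kr}. Dud\'ik and Schulman \cite{ds} showed that $k\ge\exp(\Omega(\sqrt{\log n}))$ is needed. Recently, Angal et al. \cite{angal} gave bounds that do not depend on the length: $k=2\ell+1$ suffices for a word with $\ell$ runs of ones, and $k=s$ suffices for a word with $s\ge5$ ones.

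\vs

We make both of these bounds sublinear. A \textit{run} is a maximal block of equal letters, so a word with $s$ ones has at most $2s+1$ runs.

\begin{theorem}\label{main}
There is a constant $C$ with the following property. Let $r\ge2$ and $k\ge Cr^{6/7}\log r$. If a binary word $x$ has at most $r$ runs, then no other binary word has the same $k$-deck as $x$.
\end{theorem}

The linear bound is a genuine barrier, because Theorem \ref{main} is false if runs may have real lengths. Associate to $0^{\ell_1}1^{\ell_2}0^{\ell_3}\cdots$ the power series $e^{\ell_1A}e^{\ell_2B}e^{\ell_3A}\cdots$ in noncommuting variables. Two words have the same $k$-deck exactly when their series agree through degree $k$. Now put $\ell_h=\sin\frac{(2h-1)\pi}{2r}$ for $1\le h\le r$. Then the products
$$e^{\ell_1A}e^{\ell_2B}e^{\ell_3A}\cdots\qquad\text{and}\qquad e^{\ell_1B}e^{\ell_2A}e^{\ell_3B}\cdots$$
agree through degree $r-1$. This is Uhrig's dynamical decoupling sequence \cite{uhrig}, and the agreement is a theorem of Yang and Liu \cite{yangliu}.

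\vs

Any sublinear bound must therefore use arithmetic. Ours uses it only once, through Galois conjugation of a root of unity. By clearing denominators, Theorem \ref{main} also shows that a pair of products as above with positive \textit{rational} $\ell_h$ needs $\Omega((k/\log k)^{7/6})$ factors to agree through degree $k$.

\vs

Applying Hoeffding's inequality to the counts $\binom{U}{w}\le n^k$ gives a consequence for traces. For every $p\in(0,1]$, an $n$-bit string with at most $r$ runs can be recovered with probability $2/3$ from $(n/p)^{O(r^{6/7}\log r)}$ traces.

\vs

We do not improve the bound for general words of length $n$. Theorem \ref{main} beats $\sqrt n$ only when $r$ is below about $n^{7/12}$. That range does contain the natural candidate for the sharpness of \cite{kr}: when Uhrig's example is scaled so that its shortest run has length $1$, it has length of order $k^2$ and about $k$ runs. We do not expect the exponent $6/7$ to be optimal.

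\section{Notation}

We write $x\sim_ky$ if $x$ and $y$ have the same $k$-deck, and $u_{[0,h)}$ for the prefix $u_0\cdots u_{h-1}$. The Magnus map $u\mapsto\sum_w\binom uww$ is multiplicative and takes invertible values. Hence if two of the relations $u\sim_ku'$, $v\sim_kv'$, $uv\sim_ku'v'$ hold, so does the third.

\vs

Let $\mc P_i$ be the complex span of the functions $u\mapsto\binom uw$ with $|w|\le i$. Classifying pairs of occurrences by their union gives $\mc P_i\mc P_j\sub\mc P_{i+j}$. If $f\in\mc P_i$ and $a$ is a letter, then $u\mapsto\sum_{h:u_h=a}f(u_{[0,h)})$ lies in $\mc P_{i+1}$.

\vs

A polynomial in $t,z$ has \textit{bidegree at most} $(m,d)$ if its degrees in $t$ and $z$ are at most $m$ and $d$. Curves are complex and may be reducible. The genus of a smooth projective curve is the sum of the genera of its components. The degree of a rational function is the degree of its pole divisor, and $\mc L(D)$ is the Riemann--Roch space of a divisor $D$. Standard facts about curves can be found in \cite{hartshorne}. The constants implied by $\ll$ and $O(\cdot)$ are absolute.

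\section{Sketch of Argument}

Suppose $x\ne y$ have the same deck. Going forward along $x$ and back along $y$ traces a closed polygon whose sides are the runs. Subsequence counts give an increasing chain of spaces of functions on its corners, all of dimension at most $r+1$. If $r$ is not much larger than $k$, the chain grows slowly somewhere. At that point, the map $F$ that moves two steps around the polygon nearly preserves the space.

\vs

From this we show that almost all corners lie on an algebraic curve of small degree, on which $F$ acts as an automorphism. If the automorphism has infinite order on every component, a telescoping argument shows that almost all corners of $x$ cancel against corners of $y$, which is impossible. Otherwise it has large finite order on some component. This is what happens in Uhrig's example, where $F$ rotates an ellipse. But our curve is defined over $\Q$, and there the order must be small.

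\vs

Several ingredients are borrowed. Choosing a scale of slow growth is familiar from Gromov's theorem \cite{gromov}. Putting points on a curve because they support a measure with vanishing moments is Cayley--Bacharach theory \cite{egh}. The telescoping is modeled on rational summation \cite{abramov}. A sum of squares is used to pass from $x$ to $y$ in \cite{angal}, as it is in Proposition \ref{basic} below.

\section{Proof of Theorem \ref{main}}

Suppose that $x$ has at most $r$ runs, that $x\sim_ky$, and that $x\ne y$. Set
$$K=\left\lfloor\frac{k-1}{\log_2r+2}\right\rfloor,\qquad\rho=\max(1,r/K),\qquad M=\lfloor K/100\rfloor.$$
By taking $C$ large, we may assume that
\begin{equation}\label{standing}
K\ge C_0\rho^6
\end{equation}
for an absolute constant $C_0$ as large as we like. We use \eqref{standing} freely.

\begin{lemma}\label{nocuts}
We may replace $x$ and $y$ by factors so that they differ in their first letters and in their last letters, and so that for some $j\ge1$ we have $x\sim_{j+K}y$ but $x_{[0,h)}\not\sim_jy_{[0,h)}$ whenever $0<h<|x|$.
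\end{lemma}

\begin{proof}
Cancel the common prefix and suffix, and try $j=k-K$. If this fails, then $x=x'x''$ and $y=y'y''$ with $x'\sim_jy'$ and $x''\sim_jy''$, and both pairs consist of distinct words. One of $x',x''$ has at most half as many changes of letter as $x$. Repeat with that pair and with $k$ replaced by $j$. A word with no change of letter is determined by its $1$-deck, so this happens at most $\log_2r$ times. The choice of $K$ keeps $j\ge1$ throughout.
\end{proof}

A \textit{corner} is a prefix of $x$ or $y$ that is empty or ends at the end of a run. We identify the two empty prefixes, and also the two full words. The set $\mc C$ of corners forms a cycle whose edges are the runs of $x$ and $y$. By Lemma \ref{nocuts}, the letters of these runs alternate around the cycle. Give the corners alternating signs $\ep(c)=\pm1$.

Let $\sigma_a$ be the involution of $\mc C$ that exchanges the two ends of each run of the letter $a$, and let $F=\sigma_1\sigma_0$. The orbits of $F$ are the two sets $\{\ep=1\}$ and $\{\ep=-1\}$. The \textit{time} $t(c)$ of a corner is its length. At most two corners share a time, and exactly one has time $0$.

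For $i\le j+K$, the elements of $\mc P_i$ are well-defined functions on $\mc C$. Let $R_i$ be the resulting space, so that $t\in R_1$. Let $A_i^a$ be the subspace of $R_i$ invariant under $\sigma_a$.

\begin{proposition}\label{basic}
For $i\le j+K$ we have $R_i=A_i^0+A_i^1$, and $\sum_c\ep(c)f(c)=0$ for all $f\in R_i$. If $2i+1\le K$, then $\dim R_i\le r+1$.
\end{proposition}

\begin{proof}
Write $f\in\mc P_i$ as a constant plus $f_0+f_1$, where $f_a$ involves only words $w$ ending in $a$. Then $f_1$ is constant along runs of $0$, and $f_0$ is constant along runs of $1$. This gives the decomposition. The sum vanishes because each $\sigma_a$ reverses $\ep$.

For the last claim, it suffices to show that if $f\in\mc P_i$ is real and vanishes at the corners of $x$, then it vanishes at the corners of $y$. Moving along $x$ one run at a time, we find that $f=f_0+f_1$, that $f_1=0$ throughout each run of $0$, and that $f_0=0$ throughout each run of $1$. So the function
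$$u\mapsto\sum_{h:u_h=0}f_1(u_{[0,h)})^2+\sum_{h:u_h=1}f_0(u_{[0,h)})^2$$
vanishes at $x$. It lies in $\mc P_{2i+1}$, so it vanishes at $y$. Thus $f_1=0$ throughout the runs of $0$ in $y$, and $f_0=0$ throughout the runs of $1$. Where two runs of $y$ meet, both vanish.
\end{proof}

We record two consequences. First, the push-forward of $\ep$ under $t$ is nonzero at time $0$ and annihilates polynomials of degree at most $K$. Hence
\begin{equation}\label{manytimes}
\sum_{c:\,t(c)=h}\ep(c)\ne0\quad\text{for more than $K$ values of $h$.}
\end{equation}
In particular $|\mc C|>K$. Second, $R_j$ contains the constants and separates any two corners with the same time. So for a generic $\omega\in R_j$, the weights $\mu=\ep\omega$ satisfy
\begin{equation}\label{mu}
\begin{gathered}
\sum_c\mu(c)f(c)=0\ \text{ for all }f\in R_K,\\
\sum_{c\in S}\mu(c)\ne0\ \text{ for every nonempty set $S$ of corners with a common time.}
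\end{gathered}
\end{equation}

For a linear operator $T$ on functions on $\mc C$, define its \textit{defect} by
$$\delta_i(T)=\dim(R_i+TR_i)-\dim R_i.$$
This is also the codimension of $\{f\in R_i:Tf\in R_i\}$ in $R_i$. Both $\delta_i(T+T')$ and $\delta_i(TT')$ are at most $\delta_i(T)+\delta_i(T')$. Functions act by multiplication and permutations by composition.

\begin{proposition}\label{defect}
For every integer $I\in[K/100,K/5]$ there is an $i\in[I,2I]$ with $\delta_i(t)\ll\rho$ and $\delta_i(F^{\pm1})\ll\rho$.
\end{proposition}

\begin{proof}
Write $d_i=\dim R_i$. By Proposition \ref{basic}, some $i\in[I,2I]$ has $\Delta:=d_{i+1}-d_{i-1}\ll\rho$. Clearly $\delta_i(t)\le\Delta$. We show that $\delta_i(\sigma_0)\le4\Delta$; the same proof applies to $\sigma_1$.

Since $t(\sigma_ac)\ne t(c)$ for every $c$, the sum $A^a_{i-1}+tA^a_{i-1}\sub R_i$ is direct. So $\dim A^1_{i-1}\le d_i/2$, and the space $A=A^0_{i-1}$ has dimension at least $d_{i-1}-d_i/2\ge d_{i+1}/2-\Delta$. Thus $A\oplus tA$ has codimension at most $2\Delta$ in $R_{i+1}$. It follows that
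$$A'=\{f\in A:t^2f\in A\oplus tA\}$$
has codimension at most $2\Delta$ in $A$.

Let $f\in A'$, write $t^2f=g_1+tg_2$ with $g_1,g_2\in A$, and put $t'=t\circ\sigma_0$. Composing with $\sigma_0$, subtracting, and dividing by $t-t'$ gives $(t+t')f=g_2$. Hence $(tf)\circ\sigma_0=g_2-tf\in R_i$. So $\sigma_0$ maps $A\oplus tA'$ into $R_i$, and this subspace has dimension at least $d_i-4\Delta$.
\end{proof}

The following theorem is proved in Section \ref{curvesection}.

\begin{theorem}\label{curve}
There are a smooth projective curve $X$, an automorphism $\Phi$ of $X$, and a rational function $t$ on $X$, all defined over $\Q$; an effective divisor $B$ on $X$; and a set of \emph{good} corners $c$, each with a point $\wt c\in X$. Writing $D$ for the pole divisor of $t$, they have the following properties.
\begin{enumerate}
\item[(i)] The function $t$ is nonconstant on each component, $\deg D\ll\rho$, $\deg B\ll\rho^5$, and $X$ has genus $O(\rho^4)$.
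\item[(ii)] All but $O(\rho^4)$ corners are good, and at least $M/2$ good corners lie on each component. We have $t(\wt c)=t(c)$, and $\Phi(\wt c)=\wt{Fc}$ whenever $c$ and $Fc$ are good.
\item[(iii)] For $g\in\mc L(MD-B)$, let $\wh g(c)=g(\wt c)$ if $c$ is good and $\wh g(c)=0$ otherwise. Then $\wh g\in R_{\lfloor K/20\rfloor}$.
\end{enumerate}
\end{theorem}

We first use it to show that $\Phi$ cannot move the poles of $t$ very far.

\begin{proposition}\label{poles}
The poles of $t$ lie in a set $S\sub X$ with $|S|\ll\rho$ that is invariant under $\Phi$ and under Galois conjugation.
\end{proposition}

\begin{proof}
Let $D_m$ be the pointwise maximum of the divisors $(\Phi^h)^*D$ for $0\le h\le m$, and let $H=\lceil400\rho\rceil$. It suffices to show that $\deg D_H<H$. For then $D_m=D_{m+1}$ for some $m<H$, so $\Phi^*D_m\le D_m$. Comparing degrees gives equality, and we take $S$ to be the support of $D_m$.

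Let $R=R_i$, with $i$ given by Proposition \ref{defect} for $I=\lceil K/20\rceil$. Call a time \textit{safe} if $c,Fc,\dots,F^Hc$ are good for every corner $c$ with that time. Only $O(\rho^5)$ corners have unsafe times. Let $Z$ be the set of points $\wt c$ with $t(c)$ safe. Functions $f\in\mc L(MD_H)$ are finite on $Z$. Define $\iota f(c)=f(\wt c)$ if $t(c)$ is safe and $\iota f(c)=0$ otherwise, and put $V=\iota\,\mc L(MD_H)$. We claim that
\begin{equation}\label{eta}
\eta:=\dim V-\dim(V\cap R)\ll\rho^6.
\end{equation}

Let $E$ be the sum of the spaces $\mc L(MD-B)\circ\Phi^h$ over $0\le h\le H$. By Riemann--Roch, the polar parts of functions in the $h$th summand have codimension $O(\rho^5)$ among all polar parts bounded by $M(\Phi^h)^*D$. Summing over $h$, we see that $E$ has codimension $O(\rho^6)$ in $\mc L(MD_H)$. Next, for $g\in\mc L(MD-B)$ the function $\iota(g\circ\Phi^h)$ agrees with $\wh g\circ F^h$ at safe times, and $\wh g\in R$. So $\iota E$ lies in the sum of the spaces $R\circ F^h$ and the space of functions supported at unsafe times. This sum contains $R$ with codimension $O(H^2\rho+\rho^5)$. That proves \eqref{eta}.

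Now let $Y$ be a component of $X$, of genus $\gamma_Y$. Put $n_Y=|Z\cap Y|\ge M/5$ and $b_Y=M\deg(D_H|_Y)+1-2\gamma_Y$. By Riemann--Roch, functions in $\mc L(MD_H)$ that vanish off $Y$ can take arbitrary values at any set of at most $b_Y$ points of $Z\cap Y$.

Suppose $n_Y\le b_Y$. Then $V$ contains the $n_Y$-dimensional space of all functions of $\wt c$ supported on $Z\cap Y$. By \eqref{mu}, the bilinear form $\sum_c\mu(c)f(c)f'(c)$ is nondegenerate on this space, and it vanishes on $R\times R$. An isotropic subspace has dimension at most $n_Y/2$, so $n_Y-\eta\le n_Y/2$. This contradicts \eqref{standing} and \eqref{eta}.

Hence $n_Y>b_Y$ for every $Y$, and so $\dim V\ge\sum_Yb_Y$. Also $\dim V\le r+1+\eta$. Therefore $M\deg D_H\le r+O(\rho^6)\le3\rho K$, which gives $\deg D_H<H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be a component of $X$, and let $\xi\in Y$ be a pole of $t$. By Proposition \ref{poles}, $\xi$ has some period $m\ll\rho$ under $\Phi$. Let $T$ be the restriction of $\Phi^m$ to $Y$. It is an automorphism fixing $\xi$.

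Suppose first that $T$ has finite order $N$. Its derivative at $\xi$ is then a primitive $N$th root of unity $\zeta$. Since $\Phi$ is defined over $\Q$, each of the $\varphi(N)$ conjugates of $\zeta$ is the derivative of $\Phi^m$ at a point of $S$ of period $m$. This derivative is constant along orbits of $\Phi$, so $m\varphi(N)\le|S|$. As $N\le2\varphi(N)^2$, we get $mN\ll\rho^2$.

Let $c$ be a good corner on $Y$. If $c,Fc,\dots,F^{2mN}c$ were all good, then $c$, $F^{mN}c$ and $F^{2mN}c$ would have the same time, so two of them would coincide. That would give $|\mc C|\le4mN<K$, which is false. So every good corner on $Y$ comes within $2mN$ steps before a corner that is not good. There are only $O(\rho^6)$ such corners, contradicting Theorem \ref{curve}(ii).

Thus $T$ has infinite order. On a curve of positive genus, only finitely many automorphisms fix a given point, so $Y$ is a projective line. Choose a coordinate on $Y$ with $\xi=\infty$. Then $T$ is an affine map of infinite order, and it has at most one periodic point in $\C$.

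Let $\nu$ be the push-forward to $Y$ of $\ep$, restricted to the good corners on $Y$. Since $\ep\circ F=\ep$, Theorem \ref{curve}(ii) shows that $T_*\nu-\nu$ is supported on $O(m\rho^4)=O(\rho^5)$ points. Let $u\in\C$ be neither periodic nor in the support of $B$. We claim that $\nu(u)=0$.

Let $\chi$ be the indicator of $\{T^hu:h\ge1\}$, so that $\chi\circ T-\chi$ is the indicator of $\{u\}$. By Hermite interpolation there is a polynomial $P$ of degree $O(\rho^5)$ with two properties:
\begin{itemize}
\item $P=\chi$ on the support of $T_*\nu-\nu$;
\item for each $v\in\C$ of multiplicity $b>0$ in $B$, the polynomial $P-\chi(v)$ vanishes to order $b$ at $v$, and $P-\chi(Tv)$ vanishes to order $b$ at $Tv$.
\end{itemize}
Put $g=P\circ T-P$ on $Y$ and $g=0$ on the other components. For $v$ as above we have $\chi(Tv)=\chi(v)$, so $g$ vanishes to order $b$ at $v$. Its only pole is at $\xi$, of order at most $M-\deg B$. Hence $g\in\mc L(MD-B)$. By Theorem \ref{curve}(iii) and Proposition \ref{basic},
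$$0=\sum_c\ep(c)\wh g(c)=\sum_v(T_*\nu-\nu)(v)P(v)=\sum_v(T_*\nu-\nu)(v)\chi(v)=\nu(u).$$

This holds on every component. So the push-forward of $\ep$ from the good corners to $X$ is supported on $O(\rho^5)$ points. Only $O(\rho^4)$ corners are not good, so $\sum_{t(c)=h}\ep(c)$ is nonzero for only $O(\rho^5)$ values of $h$. This contradicts \eqref{manytimes}.
\end{proof}

\section{Proof of Theorem \ref{curve}}\label{curvesection}

We need two facts about plane curves. Their proofs are in the appendix.

\begin{lemma}\label{gcd}
Let $\F$ be a field, and let $Z\sub\F^2$ be a finite set carrying nonzero weights that annihilate all polynomials of bidegree at most $(m,e)$. If nonzero polynomials $Q_1,Q_2$ of bidegree at most $(m/4,e/4)$ vanish on $Z$, then so does their greatest common divisor.
\end{lemma}

\begin{lemma}\label{trace}
Let $Q\in\C[t,z]$ be squarefree, of bidegree at most $(m,d)$, and with no nonconstant factor in $\C[t]$. Let $D$ be the pole divisor of $t$ on the smooth projective model of $\{Q=0\}$. If $f\in\mc L(MD)$, then $Q_zf=\sum_{b<d}P_b(t)z^b$ for polynomials $P_b$ of degree at most $M+m$.
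\end{lemma}

Fix $i$ from Proposition \ref{defect} with $I=\lceil K/100\rceil$, so that $M\le i\le K/40$. Write $\delta=\delta_i$ and $d=\lceil1000\rho\rceil$. For $0\le s\le2d+1$, define the \textit{window}
$$W_s(c)=\big(t(c),t(Fc),\dots,t(F^sc)\big)\in\Q^{s+1}.$$
Let $\F$ be a field containing $\C$. Extending scalars to $\F$ changes neither dimensions nor defects, and it preserves \eqref{mu}.

\begin{lemma}\label{denominators}
Let $\lam\in\F^{s+1}$, and let $z=\lam\cdot W_s$, a function on $\mc C$.
\begin{enumerate}
\item[(a)] For a small absolute constant $c_0>0$ and every $1\le e\le c_0K/\rho^2$, there is a nonzero $a\in\F[t]$ such that $az^b\in R_i$ for $0\le b\le e$. Its degree is $O(e\rho^2)$ and at most $M/2$.
\item[(b)] Let $a_z$ be the polynomial from \emph{(a)} with $e=d+1$, so that $\deg a_z\ll\rho^3$. If $G(t,z)$ has bidegree at most $(M,d)$ and is nonzero at no more than $M$ corners, then $a_zG$ vanishes at every corner.
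\end{enumerate}
\end{lemma}

\begin{proof}
Write $F$ also for the operator $f\mapsto f\circ F$. Multiplication by $z$ equals
$$\lam_0t+F\big(\lam_1t+F(\lam_2t+\cdots)F^{-1}\big)F^{-1},$$
so $\delta(z)\ll(s+1)\rho\ll\rho^2$. By induction on $e$, the $f\in R_i$ with $z^bf\in R_i$ for all $b\le e$ form a subspace of codimension at most $e\delta(z)$. If $c_0$ is small, then $e\delta(z)\le M/2\le i$. Some nonzero polynomial in $t$ of degree at most $e\delta(z)$ satisfies these linear conditions. This proves (a).

For (b), suppose $a_zG$ is nonzero at a corner $c$. Consider the points $(t,z)$ of the corners where $G\ne0$. At most two of them share a time. So some $G'$ of bidegree at most $(M,1)$ is nonzero at the point of $c$ and vanishes at the others. Then $a_zGG'$ lies in $R_{i+2M}\sub R_K$, and it is a nonzero multiple of the indicator of a set of corners with time $t(c)$. This contradicts \eqref{mu}.
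\end{proof}

\begin{proposition}\label{spacecurve}
For each $s\le2d+1$ there is a curve $C_s\sub\C^{s+1}$ with the following properties.
\begin{enumerate}
\item[(a)] It has degree $O(\rho^3)$. The first coordinate $w_0$ is nonconstant on each component and has degree at most $d$ on $C_s$.
\item[(b)] For some linear form $z$, the map $(w_0,z)$ takes $C_s$ birationally to a plane curve $\{Q^*=0\}$, with $Q^*$ squarefree and of bidegree at most $(O(\rho^3),d)$.
\item[(c)] All but $O(\rho^4)$ corners $c$ are \emph{regular}, meaning that $W_s(c)\in C_s$ and $Q^*_z\ne0$ at its image. Each component contains the windows of at least $3M/4$ regular corners.
\end{enumerate}
\end{proposition}

\begin{proof}
First take $\lam_0,\dots,\lam_s$ to be indeterminates, $\F=\C(\lam)$, and $z=\lam\cdot W_s$. Apply Lemma \ref{denominators}(a) with $e=\lfloor c_0K/\rho^2\rfloor$. Let $Z$ be the set of points $(t,z)$ of corners with $a(t)\ne0$. If $G$ has bidegree at most $(M,e)$, then $aG\in R_{i+M}$. By \eqref{mu}, the push-forward of $\mu a$ gives nonzero weights on $Z$ that annihilate all such $G$.

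Since $\dim R_{i+M}\le r+1\le2\rho K$, counting dimensions gives two nonzero polynomials vanishing on $Z$. One has bidegree at most $(M/4,d)$, and the other has bidegree at most $(O(\rho^3),e/4)$. By Lemma \ref{gcd}, their greatest common divisor $G$ vanishes on $Z$, and its bidegree is at most $(O(\rho^3),d)$. At most $M$ corners have $a(t)=0$. So Lemma \ref{denominators}(b) shows that $a_zG$ vanishes at every corner.

Remove from $G$ its repeated factors and its factors in $\F[t]$, and clear denominators. We obtain a polynomial $Q(t,z;\lam)$ and a set of $O(\rho^3)$ \textit{excluded} times such that every corner with any other time satisfies
\begin{equation}\label{chow}
Q\big(t(c),\lam\cdot W_s(c);\lam\big)=0\quad\text{identically in }\lam.
\end{equation}
Differentiating with respect to $\lam_h$ gives $Q_z\cdot t(F^hc)+Q_{\lam_h}=0$ at these corners.

Now fix a generic $\lam^0\in\C^{s+1}$. From here on let $z=\lam^0\cdot W_s$ and $Q^0=Q(\cdot,\cdot\,;\lam^0)$. Then $Q^0$ and $Q^0_z$ are coprime. Call a corner \textit{ordinary} if its time is not excluded and $a_zQ^0_z\ne0$ there. By B\'ezout's theorem, all but $O(\rho^4)$ corners are ordinary. Each ordinary corner lies on exactly one irreducible factor of $Q^0$. Let $Q^*$ be the product of the factors that carry an ordinary corner.

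Consider one factor of $Q^*$. Multiply together the other factors of $Q^0$ and the linear polynomials vanishing at the excluded times. The product is nonzero only at corners on the chosen factor, and it is nonzero at an ordinary corner. By Lemma \ref{denominators}(b), that factor carries more than $M$ corners. At least $3M/4$ of them are ordinary.

On the smooth projective model of $\{Q^*=0\}$, define the rational functions
$$w_h=-\frac{Q_{\lam_h}(t,z;\lam^0)}{Q^0_z(t,z)}\qquad(0\le h\le s).$$
Their poles are bounded by a common divisor of degree $O(\rho^4)$, and $w=(w_0,\dots,w_s)$ equals $W_s(c)$ at each ordinary corner $c$. For any fixed $\lam\in\C^{s+1}$, the three functions
$$w_0-t,\qquad\lam^0\cdot w-z,\qquad Q(t,\lam\cdot w;\lam)$$
have degree $O(\rho^5)$. By \eqref{chow} and the definition of $z$, they vanish at no fewer than $M/4$ points of each component. So they vanish identically.

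Let $C_s$ be the closure of the image of $w$. The first two identities give (b) and the statement about $w_0$. Ordinary corners are regular, which gives (c). For generic $\lam$, the map $(w_0,\lam\cdot w)$ takes $C_s$ birationally to its image, and by the third identity this image lies in $\{Q(\cdot,\cdot\,;\lam)=0\}$. So a generic hyperplane meets $C_s$ in $O(\rho^3)$ points.
\end{proof}

Two curves of degree $O(\rho^3)$ with no common component meet in $O(\rho^6)$ points. Together with Proposition \ref{spacecurve}(c), this gives the following principle.
\begin{equation}\label{unique}
\begin{gathered}
\text{An irreducible curve of degree $O(\rho^3)$ that contains}\\
\text{at least $M/4$ distinct windows $W_s(c)$ is a component of $C_s$.}
\end{gathered}
\end{equation}
Windows are rational points. Applying \eqref{unique} to Galois conjugates shows that $C_s$ is defined over $\Q$.

Proposition \ref{spacecurve} also holds with $F^{-1}$ in place of $F$. The resulting windows are the same points with their coordinates reversed, so by \eqref{unique} the resulting curve is $C_s$ reversed. Hence the last coordinate is also nonconstant on each component of $C_s$, and it has degree at most $d$.

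\begin{proof}[Proof of Theorem \ref{curve}]
For $s\le2d$, let $\pi,\pi':\C^{s+2}\to\C^{s+1}$ delete the last and the first coordinate, respectively. Then
$$\pi(W_{s+1}(c))=W_s(c),\qquad\pi'(W_{s+1}(c))=W_s(Fc).$$
At most two corners share a window. So by \eqref{unique}, each of $\pi,\pi'$ maps every component of $C_{s+1}$ dominantly to a component of $C_s$. Every component of $C_s$ arises in this way, since otherwise it would contain only $O(\rho^6)$ windows.

Let $\tau_s$ and $\tau'_s$ be the degrees of the first and last coordinates on $C_s$. Then $\tau_{s+1}\ge\tau_s$, with equality only if $\pi:C_{s+1}\to C_s$ is birational. The same holds for $\tau'$ and $\pi'$. Since $\tau_s+\tau'_s\le2d$, there is an $s\le2d$ for which both maps are birational. Fix this $s$.

Let $X$ be the smooth projective model of $C_s$, let $t=w_0$, and let $\Phi=\pi'\circ\pi^{-1}$. These are defined over $\Q$. The plane model $\{Q^*=0\}$ shows that $\deg D\le d$ and that $X$ has genus $O(\rho^4)$.

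Call $c$ \textit{good} if it is regular for $C_s$ and $W_{s+1}(c)\in C_{s+1}$. A good corner gives a smooth point of the plane model, so exactly one point $\wt c\in X$ lies over $W_s(c)$. Suppose $c$ and $Fc$ are good. Any point over $W_{s+1}(c)$ in the smooth model of $C_{s+1}$ is sent to $\wt c$ by $\pi$ and to $\wt{Fc}$ by $\pi'$. Hence $\Phi(\wt c)=\wt{Fc}$, and (ii) follows.

Finally, let $a'(t)$ be a nonzero polynomial of degree $O(\rho^4)$ that vanishes at the time of every corner that is not good. Let $B$ be the divisor of zeros of $a'a_zQ^*_z$ on $X$. Then $\deg B\ll\rho^5$, which completes (i). If $g\in\mc L(MD-B)$, then $g/(a'a_zQ^*_z)\in\mc L(MD)$. By Lemma \ref{trace},
$$g=a'(t)\sum_{b<d}P_b(t)\,a_z(t)z^b,\qquad\deg P_b\le M+O(\rho^3).$$
Read as a function on $\mc C$, the right side equals $g(\wt c)$ at good corners and vanishes at the others, so it is $\wh g$. Since $a_zz^b\in R_i$ and $i+M+O(\rho^4)\le K/20$, we obtain (iii).
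\end{proof}

\section{Appendix: Proofs of Lemmas \ref{gcd} and \ref{trace}}

\begin{proof}[Proof of Lemma \ref{gcd}]
We may assume that $\F$ is algebraically closed. Let $Q$ be the greatest common divisor, and suppose $Q(v)\ne0$ for some $v\in Z$. The coprime polynomials $Q_1/Q$ and $Q_2/Q$ vanish on $Z'=Z\cap\{Q\ne0\}$. Let $(m_1,e_1)$ and $(m_2,e_2)$ be their exact bidegrees. They cut out a finite subscheme $\Sigma$ of $\mathbb P^1\times\mathbb P^1$, whose ideal sheaf $\mc I$ has the Koszul resolution
$$0\to\mc O\to\mc O(m_1,e_1)\oplus\mc O(m_2,e_2)\to\mc I(m_1+m_2,e_1+e_2)\to0.$$
Line bundles of nonnegative bidegree have no higher cohomology, so the last sheaf has $H^1=0$. Therefore polynomials of bidegree at most $(m/2,e/2)$ take arbitrary values on $Z'\sub\Sigma$. Choose one, $G$, that is nonzero at $v$ and vanishes on the rest of $Z'$. Then $QG$ has bidegree at most $(m,e)$, and $v$ is the only point of $Z$ where it is nonzero. So the weights do not annihilate it, a contradiction.
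\end{proof}

\begin{proof}[Proof of Lemma \ref{trace}]
This is Euler's trace formula, with the degrees tracked. For all but finitely many $t\in\C$, the points $v_\alpha$ of the curve above $t$ correspond to the roots $z_\alpha$ of $Q(t,\cdot)$, and these roots are simple. Define $P_b(t)$ by
$$\sum_bP_b(t)w^b=\sum_\alpha f(v_\alpha)\frac{Q(t,w)}{w-z_\alpha}.$$
Setting $w=z_\alpha$ gives the required identity. Each $P_b$ is a trace, so it is a rational function of $t$.

The coefficients of $Q(t,w)/(w-z_\alpha)$ are at most $d$ times the largest coefficient of $Q(t,\cdot)$ in absolute value. To see this, perform the division from the top if $|z_\alpha|\le1$, and from the bottom otherwise. Since $f\in\mc L(MD)$, it follows that $P_b$ is bounded near every finite $t$ and grows at most like $|t|^{M+m}$ at infinity. So it is a polynomial of degree at most $M+m$.
\end{proof}

\begin{thebibliography}{99}

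\bibitem{abramov} S. A. Abramov. On the summation of rational functions. \textit{USSR Comput. Math. Math. Phys.} 11 (1971), 324--330.

\bibitem{angal} K. Angal, R. Ascoli, S. X. He, X. He, L. Post, A. O. Soe, and O. Zhukova. Deck reconstruction for restricted word classes. arXiv:2610.41110, 2026.

\bibitem{bvw} A. Burudgunte, P. Valiant, and H. Wang. Quasipolynomial trace reconstruction. arXiv:2607.04073, 2026.

\bibitem{chase} Z. Chase. New upper bounds for trace reconstruction. arXiv preprint, 2020.

\bibitem{ds} M. Dud\'ik and L. J. Schulman. Reconstruction from subsequences. \textit{J. Combin. Theory Ser. A} 103 (2003), 337--348.

\bibitem{egh} D. Eisenbud, M. Green, and J. Harris. Cayley--Bacharach theorems and conjectures. \textit{Bull. Amer. Math. Soc.} 33 (1996), 295--324.

\bibitem{gromov} M. Gromov. Groups of polynomial growth and expanding maps. \textit{Publ. Math. IH\'ES} 53 (1981), 53--78.

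\bibitem{hartshorne} R. Hartshorne. \textit{Algebraic Geometry}. Springer, 1977.

\bibitem{kalashnik} L. O. Kalashnik. The reconstruction of a word from fragments. In \textit{Numerical Mathematics and Computer Technology}, Kharkov, 1973, 56--57.

\bibitem{kr} I. Krasikov and Y. Roditty. On a reconstruction problem for sequences. \textit{J. Combin. Theory Ser. A} 77 (1997), 344--348.

\bibitem{manvel} B. Manvel, A. Meyerowitz, A. Schwenk, K. Smith, and P. Stockmeyer. Reconstruction of sequences. \textit{Discrete Math.} 94 (1991), 209--219.

\bibitem{openai} OpenAI. Quantitative lower bounds for trace reconstruction. Preprint, github.com/openai/math, 2026.

\bibitem{scott} A. D. Scott. Reconstructing sequences. \textit{Discrete Math.} 175 (1997), 231--238.

\bibitem{uhrig} G. S. Uhrig. Keeping a quantum bit alive by optimized $\pi$-pulse sequences. \textit{Phys. Rev. Lett.} 98 (2007), 100504.

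\bibitem{yangliu} W. Yang and R.-B. Liu. Universality of Uhrig dynamical decoupling for suppressing qubit pure dephasing and relaxation. \textit{Phys. Rev. Lett.} 101 (2008), 180403.

\end{thebibliography}

\end{document}
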